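\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\setminus}{\smallsetminus}

\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\calA{\mathcal{A}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\newtheorem{step}{Step}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Total $k$-closure of finite nilpotent or soluble groups}
\author{Claude}
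\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite group and $k$ be a positive integer. One says that $G$ is totally $k$-closed when, in each of its faithful actions,
the only permutations that preserve all the $G$-orbits on $k$-tuples are the elements of $G$.
The soluble totally $2$-closed groups are the nilpotent groups whose Sylow subgroups are cyclic or generalized quaternion.

Churikov and Praeger have asked for the nilpotent totally $k$-closed groups for $k>2$, and for the soluble totally $3$-closed groups.
We show that these classes are of a completely different nature. Every finite group is the quotient of a totally $3$-closed group by its Fitting subgroup.
All finite $p$-groups embed in totally $k$-closed $p$-groups if and only if $k \geq 4$, or $k=3$ and $p$ is odd.
On the other hand, we determine the totally $3$-closed groups among the nilpotent groups of class $2$, among the nilpotent groups of class $3$ and odd order,
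and among the $p$-groups of odd order with non-cyclic center. For every $k$, we also determine the nilpotent groups in which all subgroups are totally $k$-closed.
\end{abstract}

\section{Introduction}

\subsection{Notation}

All groups are finite, and so are the sets that they permute. The letter $p$ always stands for a prime number.
Actions are on the right and are written exponentially, and $G_\alpha$ is the stabilizer of a point $\alpha$ in a group $G$.
We set $g^h:=h^{-1}gh$ and $[g,h]:=g^{-1}g^h$.
The center, the derived subgroup and the Fitting subgroup of $G$ are denoted by $Z(G)$, $G'$ and $F(G)$.

We write $C_p$ for the cyclic group of order $p$. The \textbf{rank} of $G$, denoted by $\rk G$, is the greatest integer $r$ such that
$C_p^r$ embeds in $G$ for some $p$. An elementary abelian $p$-group $N$ is freely seen as a vector space over $\F_p$, and its dual space is denoted by $N^\star$.

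\subsection{The problem}

Let $G$ be a subgroup of $\Sym(\Omega)$. The \textbf{$k$-closure} $G^{(k)}$ of $G$, introduced by Wielandt \cite{Wielandt}, consists of the permutations
$x$ of $\Omega$ such that
$$\forall (\alpha_1,\dots,\alpha_k)\in \Omega^k, \quad \exists g \in G : \; (\alpha_1^x,\dots,\alpha_k^x)=(\alpha_1^g,\dots,\alpha_k^g).$$
It is a group, and $G \subset G^{(k+1)} \subset G^{(k)}$. The permutation group $G$ is \textbf{$k$-closed} when $G^{(k)}=G$.
An abstract group is \textbf{totally $k$-closed} when it is $k$-closed in every one of its faithful actions, transitive or not.

For $k=2$, this is a very restrictive condition. Only six non-abelian simple groups satisfy it \cite{AIPT}, and the soluble case is covered by the following result.

\begin{theo}[Abdollahi, Arezoomand, Tracey \cite{AA,AAT}]\label{k=2}
A soluble group is totally $2$-closed if and only if it is cyclic or it is the direct product of a generalized quaternion group with a cyclic group of odd order.
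\end{theo}

Greater values of $k$ were first considered by Churikov and Praeger.

\begin{theo}[Theorem 1.2 of \cite{CP}]\label{abelian}
An abelian group $G$ is totally $k$-closed if and only if $\rk G \leq k-1$.
\end{theo}

In the hope of extending Theorem \ref{k=2}, they raised the following two problems \cite[Problems 1 and 2]{CP}.

\begin{problem}\label{P1}
Given $k>2$, which nilpotent groups are totally $k$-closed?
\end{problem}

\begin{problem}\label{P2}
Which soluble groups are totally $3$-closed?
\end{problem}

The corresponding question for simple groups is studied in \cite{FGP,GYZ}.
On Problem \ref{P2} we know of no earlier work, and on Problem \ref{P1} the best result so far is due to Churikov.

\begin{theo}[Theorems A and B of \cite{Churikov}]\label{Sylow}
Let $k \geq 2$.
\begin{enumerate}[(a)]
\item A nilpotent group is totally $k$-closed if and only if each of its Sylow subgroups is.
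\item A $p$-group of order at most $p^k$ is totally $k$-closed if and only if it is not isomorphic to $C_p^k$.
\end{enumerate}
\end{theo}

Point (a) reduces Problem \ref{P1} to $p$-groups\footnote{The preprint \cite{HeLi} states that a totally $k$-closed nilpotent group of odd order must be abelian.
This is incorrect: by point (b), the non-abelian groups of order $p^3$ are totally $3$-closed.}.
Note that, in all the cases covered by the above three theorems, a nilpotent group is totally $k$-closed exactly when its rank is less than $k$.

\subsection{Main results}

Our first result deals with Problem \ref{P2}.

\begin{theo}\label{splittheo}
Let $K$ be an arbitrary group and $p$ be an odd prime. There is a semidirect product $G=E \rtimes K$, in which $E$ is an extraspecial $p$-group, such that:
\begin{enumerate}[(a)]
\item $G$ is totally $4$-closed;
\item if $p$ does not divide $|K|$, then $G$ is totally $3$-closed and $F(G)=E$.
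\end{enumerate}
\end{theo}

\begin{cor}\label{solublecor}
Every soluble group is isomorphic to $G/F(G)$ for some soluble totally $3$-closed group $G$.
\end{cor}

Hence Problem \ref{P2} has no solution in the manner of Theorem \ref{k=2}: a list of the soluble totally $3$-closed groups
would need a separate entry for each soluble group.

\vskip 3mm
Next, we turn to Problem \ref{P1}. The condition on the rank that we have just noticed is always sufficient, and it solves the hereditary version of the problem.

\begin{theo}\label{ranktheo}
Let $k \geq 2$ and let $G$ be a nilpotent group. All the subgroups of $G$ are totally $k$-closed if and only if $\rk G \leq k-1$.
\end{theo}

For $G$ alone to be totally $k$-closed, this condition is very far from being necessary. A second source of examples is the following class of groups.

\begin{Def}
Let $G$ be a non-trivial $p$-group with cyclic center, and let $Z$ be the subgroup of order $p$ of $Z(G)$.
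We say that $G$ is \textbf{weakly Camina} when every $g \in G \setminus \{1\}$ such that $\langle g \rangle \cap Z=\{1\}$
is conjugate to $gz$ for some $z \in Z \setminus \{1\}$.
\end{Def}

The name refers to Camina pairs \cite{Camina}, for which the same conclusion is required of all $g \in G \setminus Z$.
Every $p$-group of class $2$ with cyclic center is weakly Camina. Indeed, an element $g$ as in the definition is non-central, so
$h \mapsto [g,h]$ is a non-trivial homomorphism from $G$ to $Z(G)$, and its image must include $Z$.

\begin{theo}\label{Caminatheo}
Every weakly Camina $p$-group is totally $4$-closed. If $p$ is odd, it is totally $3$-closed.
\end{theo}

For instance, all the extraspecial groups of odd order are totally $3$-closed, although their ranks are unbounded.
In fact, we can tell exactly for which pairs $(p,k)$ total $k$-closure restricts the subgroups of a $p$-group.

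\begin{theo}\label{embedtheo}
Let $k \geq 2$ and let $p$ be a prime. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item every $p$-group embeds in a totally $k$-closed $p$-group;
\item either $k \geq 4$, or $k=3$ and $p$ is odd.
\end{enumerate}
Moreover, if $p$ is odd then there are at least $p^{\frac{2}{27}n^3-O(n^2)}$ isomorphism classes of totally $3$-closed groups of order $p^{2n+1}$.
\end{theo}

For comparison, the number of all groups of order $p^m$ is $p^{(\frac{2}{27}+o(1))m^3}$ \cite{Higman,Sims}.
Thus, in Problem \ref{P1} one should look for a criterion rather than for a list.
Our last theorem gives one for $k=3$: in large classes of $p$-groups, Theorems \ref{ranktheo} and \ref{Caminatheo} account for all the examples.

\begin{theo}\label{classtheo}
Let $G$ be a $p$-group.
\begin{enumerate}[(a)]
\item If $p$ is odd and $Z(G)$ is non-cyclic, then $G$ is totally $3$-closed if and only if $\rk G=2$.
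\item If $p$ is odd and $G$ is metabelian of class at most $p$, then $G$ is totally $3$-closed if and only if $\rk G \leq 2$ or $G$ is weakly Camina.
\item If $p=2$ and $G$ has class at most $2$, then $G$ is totally $3$-closed if and only if $\rk G \leq 2$.
\end{enumerate}
\end{theo}

Since groups of class at most $3$ are metabelian, point (a) of Theorem \ref{Sylow} yields:

\begin{cor}
\begin{enumerate}[(a)]
\item A nilpotent group of class at most $2$ is totally $3$-closed if and only if each of its Sylow subgroups either has rank at most $2$,
or has odd order and cyclic center.
\item A nilpotent group of odd order and class at most $3$ is totally $3$-closed if and only if each of its Sylow subgroups has rank at most $2$ or is weakly Camina.
\end{enumerate}
\end{cor}

The word ``metabelian'' cannot be removed from point (b) of Theorem \ref{classtheo}.

\begin{prop}\label{exampleprop}
For every $p \geq 5$, there is a totally $3$-closed group of order $p^6$ (and hence of class at most $p$) that has rank at least $3$ and is not weakly Camina.
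\end{prop}

\begin{Rem}
We do not obtain a criterion that applies to every nilpotent or soluble group.
For $k=3$ and $p$ odd, the $p$-groups that remain undecided have cyclic center, and are either non-metabelian or of class greater than $p$.
For them, Theorem \ref{Caminatheo} gives a sufficient condition and Lemma \ref{conjlemma} gives a necessary one.
Criteria for $2$-groups of class greater than $2$, and for $k \geq 4$, also remain to be found.
\end{Rem}

\subsection{Strategy and structure of the article}

The sufficiency parts of Theorem \ref{abelian} and of point (b) of Theorem \ref{Sylow} are obtained by finding, in each faithful action of a $p$-group, $k-1$ points whose common stabilizer is trivial.
This method gives Theorem \ref{ranktheo}, but it cannot give the others: in an action of an extraspecial group, arbitrarily many points may be needed.
Instead, we use a single point that is moved by a central element of prime order, and we prove that its orbit controls the whole action.
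For weakly Camina groups this is done with characters, and for the groups of Theorem \ref{splittheo} it is done by solving Jensen's functional equation on a symplectic space.
In the opposite direction, we build actions that are not $3$-closed from invariant sets of linear forms on normal elementary abelian subgroups.

Section \ref{techniques} contains the proof of Theorem \ref{ranktheo} and the construction of non-closed actions.
Theorems \ref{Caminatheo} and \ref{embedtheo} are proved in Section \ref{Caminasection}, and Theorem \ref{classtheo} in Section \ref{classsection}.
Section \ref{splitsection}, which does not depend on Sections \ref{Caminasection} and \ref{classsection}, deals with Theorem \ref{splittheo} and Proposition \ref{exampleprop}.

\section{Bases and linear obstructions}\label{techniques}

\subsection{The base technique}

\begin{lemma}[Theorem 5.12 of \cite{Wielandt}]\label{baselemma}
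Let $G \subset \Sym(\Omega)$ be a permutation group. If some $b$ points of $\Omega$ have trivial common stabilizer, then $G$ is $(b+1)$-closed.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{ranktheo}]
The condition on the rank is necessary because $C_p^k$ is not totally $k$-closed, by Theorem \ref{abelian}.
It is inherited by subgroups. By Theorem \ref{Sylow}, it only remains to prove that a $p$-group $G \subset \Sym(\Omega)$ of rank at most $k-1$ is $k$-closed.

Set $G_0:=G$. As long as $G_{i-1} \neq \{1\}$, choose an element $z_i$ of order $p$ in $Z(G_{i-1})$ and a point $\alpha_i$ that is moved by $z_i$,
and let $G_i$ be the stabilizer of $\alpha_i$ in $G_{i-1}$. The process ends with $G_b=\{1\}$ for some $b$.
For $j>i$, the element $z_j$ lies in $G_i$, and so it commutes with $z_i$. Moreover, $z_i \notin G_i$.
Hence $z_1,\dots,z_b$ generate a subgroup isomorphic to $C_p^b$, so that $b \leq k-1$. Lemma \ref{baselemma} applies to the points $\alpha_1,\dots,\alpha_b$.
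\end{proof}

\subsection{The obstruction technique}

\begin{Def}
Let $N$ be an elementary abelian $p$-group and $X$ be a subset of $N^\star$.
A map $f : X \rightarrow \F_p$ is an \textbf{evaluation} when there exists $n \in N$ such that $f(\chi)=\chi(n)$ for all $\chi \in X$.
It is a \textbf{$k$-evaluation} when its restriction to every subset of $X$ with at most $k$ elements is an evaluation.
\end{Def}

On a linearly independent subset of $N^\star$, every map is an evaluation.

\begin{lemma}[Obstruction Lemma]\label{obstruction}
Let $G$ be a totally $k$-closed group, $N$ be a non-trivial normal elementary abelian $p$-subgroup of $G$,
and $X$ be a $G$-invariant subset of $N^\star \setminus \{0\}$ that spans $N^\star$.
Then every $k$-evaluation on $X$ is an evaluation.
\end{lemma}

\begin{proof}
For $\chi \in X$, let $\Omega_\chi$ be the set of right cosets of $\Ker \chi$ in $G$, and let $\omega_\chi \in \Omega_\chi$ be the trivial coset.
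Let $\Omega$ be the disjoint union of the sets $\Omega_\chi$. The stabilizers of the points of $\Omega$ are the kernels of the elements of $X$.
In particular, $G$ acts faithfully on $\Omega$.

All the points of a given $N$-orbit $O$ have the same stabilizer. Choose $\chi_O \in X$ whose kernel is that stabilizer, taking
$\chi_O=\chi$ when $\omega_\chi \in O$.
Given a $k$-evaluation $f$ on $X$, let $x$ be the permutation of $\Omega$ that acts on each $N$-orbit $O$ as do the elements $n \in N$ with $\chi_O(n)=f(\chi_O)$.
On any $k$ points, $x$ agrees with an element of $N$. Hence $x \in G^{(k)}=G$.
Since $x$ preserves the $N$-orbits and the stabilizers are included in $N$, we have $x \in N$.
Its action on $\omega_\chi$ then shows that $\chi(x)=f(\chi)$ for all $\chi \in X$.
\end{proof}

Here is a first application.

\begin{lemma}\label{twolemma}
A totally $3$-closed $2$-group has no normal subgroup isomorphic to $C_2^3$.
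\end{lemma}

\begin{proof}
Such a subgroup $N$ would contain a central element $z \neq 1$. The invariant set $X:=\{\chi \in N^\star : \chi(z)=1\}$ has four elements,
any three of them form a basis of $N^\star$, and their sum is zero. A map from $X$ to $\F_2$ that takes the value $1$ exactly once
is then a $3$-evaluation but not an evaluation, against Lemma \ref{obstruction}.
\end{proof}

\section{Weakly Camina groups}\label{Caminasection}

\subsection{A criterion on the permutation module}

The proof of the next result adapts the classical argument of Tannaka duality, in which the elements of a group are recognized in its group algebra
by their behavior on tensor products. Here only a few of the tensor products are available.

\begin{prop}\label{moduleprop}
Let $G \subset \Sym(\Omega)$ be a permutation group and $Z$ be a central subgroup of $G$ of order $p$.
Assume that every irreducible complex representation of $G$ that is non-trivial on $Z$ occurs in the permutation module $M:=\C\Omega$.
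Then $G$ is $4$-closed, and it is $3$-closed if $p$ is odd.
\end{prop}

\begin{proof}
Set $k:=3$ if $p$ is odd and $k:=4$ if $p=2$. Fix a generator $z$ of $Z$, a primitive $p$-th root of unity $\zeta$, and a transversal $T$ of $Z$ in $G$ that contains $1$.
For $i \in \Z/p\Z$, let $M_i$ be the eigenspace of $z$ in $M$ for the eigenvalue $\zeta^i$.
When an endomorphism $y$ of $M$ stabilizes $M_i$, we denote by $y_i$ its restriction to $M_i$.

Let $i \neq 0$. The semisimple algebra $\C G/(z-\zeta^i)$ has $T$ as a basis, and by assumption all its simple modules occur in $M_i$.
Hence it acts faithfully on $M_i$, which means that
\begin{equation}\label{free}
\text{the family $(t_i)_{t \in T}$ is linearly independent for all $i \neq 0$.}
\end{equation}

Let $x \in G^{(k)}$, and let $1 \leq j \leq k-1$. The matrix entries of a $G$-linear map from $M^{\otimes j}$ to $M$ form a $G$-invariant function on $\Omega^{j+1}$.
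This function is then invariant under $x$, so the map commutes with $x$.
Taking $j=1$, the double centralizer theorem shows that $x$ acts on $M$ as an element of $\C G$. Therefore $x$ stabilizes each $M_i$, and we can write
$$x_i=\sum_{t \in T} c_{i,t}\, t_i \quad \text{with $c_{i,t} \in \C$.}$$

\begin{claim}
Let $2 \leq j \leq k-1$, and let $i_1,\dots,i_j$ be elements of $\Z/p\Z$ whose sum $i$ is non-zero. Then
\begin{equation}\label{tensor}
x_{i_1} \otimes \cdots \otimes x_{i_j}=\sum_{t \in T} c_{i,t}\; t_{i_1} \otimes \cdots \otimes t_{i_j}.
\end{equation}
\end{claim}

Indeed, $Q:=M_{i_1} \otimes \cdots \otimes M_{i_j}$ is a direct summand of the $G$-module $M^{\otimes j}$, it is stable under $x$, and $z$ acts on it as $\zeta^i$.
Any $G$-linear map $\varphi : Q \rightarrow M$ takes its values in $M_i$ and extends to $M^{\otimes j}$. Hence, for all $q \in Q$,
$$\varphi(q^x)=\varphi(q)^x=\sum_{t \in T} c_{i,t}\,\varphi(q)^t=\varphi\Bigl(\sum_{t \in T} c_{i,t}\,q^t\Bigr).$$
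As every irreducible constituent of $Q$ occurs in $M$, these maps $\varphi$ separate the points of $Q$. This proves the claim.

\vskip 3mm
We now show that, after multiplying $x$ by an element of $G$, we have $x_i=\id$ for all $i \neq 0$.
The claim holds for every element of $G^{(k)}$, so it remains available after each such multiplication.
Recall that if $(u_t)$ and $(v_t)$ are linearly independent families, then the rank of the tensor $\sum_t c_t\, u_t \otimes v_t$ is the number of non-zero coefficients $c_t$.

\vskip 3mm
\noindent \textbf{Case 1: $p$ is odd.} \\
By \eqref{tensor}, the tensor $\sum_t c_{2,t}\,t_1 \otimes t_1$ equals $x_1 \otimes x_1$, which has rank $1$. By \eqref{free}, we deduce that
$x_1=c\,t_1$ for some $t \in T$ and some $c \in \C \setminus \{0\}$. Replacing $x$ with $xt^{-1}$, we can assume that $x_1=c\,\id$.

Suppose that $i$, $i'$ and $i+i'$ are non-zero, and that $x_i=\lambda \id$ and $x_{i'}=\mu \id$.
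Since the tensors $t_i \otimes t_{i'}$ are linearly independent, \eqref{tensor} gives $x_{i+i'}=\lambda\mu \id$.
By induction, $x_i=c^i \id$ for $1 \leq i \leq p-1$. The pair $(i,i')=(p-1,2)$ then gives $c=c^{p+1}$.
Thus $c$ is a power of $\zeta$, and multiplying $x$ by a power of $z$ brings us to $c=1$.

\vskip 3mm
\noindent \textbf{Case 2: $p=2$.} \\
This time we use $x_1 \otimes x_1 \otimes x_1=\sum_t c_{1,t}\,t_1 \otimes t_1 \otimes t_1$. As before, exactly one coefficient $c=c_{1,t}$ is non-zero.
Then $x_1=c\,t_1$ and $c^3=c$. Hence $x$ acts on $M_1$ as $t$ or as $tz$, and we multiply $x$ by the inverse of that element.

\vskip 3mm
In both cases we now have $x_i=\id$ for all $i \neq 0$. In particular $c_{1,1}=1$, and $c_{1,t}=0$ for $t \neq 1$.
Applying \eqref{tensor} to $(i_1,i_2)=(0,1)$, we find $x_0 \otimes \id=\id \otimes \id$, whence $x_0=\id$.
So $x$ has become the identity, and the original permutation belongs to $G$.
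\end{proof}

\subsection{Proof of Theorem \ref{Caminatheo}}

Let $G$ be a weakly Camina $p$-group that acts faithfully on $\Omega$, and let $Z$ be its central subgroup of order $p$.
Some point of $\Omega$ is moved by $Z$, and its stabilizer $H$ satisfies $H \cap Z=\{1\}$.

Let $\psi$ be the character of an irreducible representation that is non-trivial on $Z$.
Each $h \in H \setminus \{1\}$ is conjugate to $hz$ for some $z \in Z \setminus \{1\}$, and $z$ acts in the representation as a scalar other than $1$.
Hence $\psi(h)=0$. By Frobenius reciprocity, the multiplicity of $\psi$ in the permutation character on the cosets of $H$ equals
$$\frac{1}{|H|}\sum_{h \in H}\psi(h)=\frac{\psi(1)}{|H|}>0.$$
The conclusion follows from Proposition \ref{moduleprop}.

\subsection{Proof of Theorem \ref{embedtheo}}

We need a supply of weakly Camina groups, and for this part we claim no novelty. Embedding theorems for groups with a fully ramified character
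go back to Gagola \cite{Gagola}, and the groups below are instances of a construction of Etingof and Gelaki \cite{EG}. We check directly the property that we need.

\begin{lemma}\label{algebralemma}
Let $R=\F_p 1 \oplus J$ be a finite associative $\F_p$-algebra in which $J$ is a nilpotent ideal.
Let the group $1+J$ act on $N:=R^\star$ by $f^u(r):=f(ur)$. Then $G_R:=N \rtimes (1+J)$ is a weakly Camina $p$-group, of order $p^{2\dim J+1}$.
\end{lemma}

\begin{proof}
Let $z \in N$ be the linear form that vanishes on $J$ and maps $1$ to $1$. It generates a central subgroup $Z$ of order $p$.
It suffices to prove that every $g \in G_R \setminus Z$ has a commutator $[g,h]$ in $Z \setminus \{1\}$, as this also forces $Z(G_R)=Z$.

Assume first that the image $u$ of $g$ in $1+J$ differs from $1$. If $(u-1)r=0$, then $r$ is not invertible, and so $z(r)=0$.
Hence there exists $h \in N$ such that $h((u-1)r)=z(r)$ for all $r \in R$. This reads $[h,g]=z$.

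Assume now that $g=f \in N \setminus Z$. Then $f$ does not vanish on $J$. Take the greatest $m \geq 1$ such that $f$ does not vanish on $J^m$,
and choose $a \in J^m$ with $f(a)=1$. Then $f(ar)=z(r)$ for all $r \in R$, which reads $[g,1+a]=z$.
\end{proof}

Assume that condition (ii) of Theorem \ref{embedtheo} holds, and let $K$ be a $p$-group. The augmentation ideal $J$ of $R:=\F_p K$ is nilpotent, and $K \subset 1+J$.
Hence $K$ embeds in $G_R$, which is totally $k$-closed by Theorem \ref{Caminatheo}.

Assume that condition (ii) fails. If $k=2$, Theorem \ref{k=2} shows that $C_p^2$ embeds in no totally $2$-closed $p$-group.
If $(p,k)=(2,3)$, we use the Four Generator Theorem of MacWilliams \cite{MacWilliams}: in a $2$-group with no normal subgroup isomorphic to $C_2^3$,
every subgroup can be generated by four elements. By Lemma \ref{twolemma}, the group $C_2^5$ embeds in no totally $3$-closed $2$-group.

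It remains to count, which we do as in \cite{Higman}. Let $p$ be odd and $n$ be large. Let $U$ and $W$ be vector spaces over $\F_p$ of respective dimensions
$d:=\lfloor 2n/3\rfloor$ and $n-d$. Given a surjective linear map $\beta : \Lambda^2 U \rightarrow W$, equip $J:=U \oplus W$ with the product $(u,w)(u',w'):=(0,\beta(u \wedge u'))$.
The derived subgroup of $1+J$ is $1+W$, and the commutator map is given by $2\beta$. Hence the group $1+J$ determines $\beta$ up to the action of $\GL(U) \times \GL(W)$,
a group of order at most $p^{n^2}$. The number of maps $\beta$ is at least
$$p^{(n-d)\left(\binom{d}{2}-(n-d)\right)}=p^{\frac{2}{27}n^3-O(n^2)}.$$
Each group $1+J$ is a quotient of the corresponding totally $3$-closed group $G_R$, whose order is $p^{2n+1}$.
As a group of that order has at most $p^{(2n+1)^2}$ subgroups, the claimed lower bound follows.

\section{Totally $3$-closed $p$-groups}\label{classsection}

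\subsection{Basic lemmas}

\begin{lemma}\label{noncycliclemma}
Let $p$ be odd, and let $G$ be a $p$-group with non-cyclic center and $\rk G \geq 3$. Then $G$ is not totally $3$-closed.
\end{lemma}

\begin{proof}
For odd $p$, a $p$-group of rank at least $3$ has a normal abelian subgroup of rank at least $3$ \cite[Theorem 5.4.15]{Gorenstein}.
Hence $G$ has a normal elementary abelian subgroup $N_0$ of order at least $p^3$.
Let $U$ be a central subgroup isomorphic to $C_p^2$. Then $UN_0$ is normal and elementary abelian, so $G$ has a normal subgroup $N \simeq C_p^3$ that includes $U$.

Choose a basis $(\varepsilon,\chi_1,\chi_2)$ of $N^\star$ with $\Ker \varepsilon=U$. As $U$ is central, both affine lines
$L_1:=\chi_1+\F_p\varepsilon$ and $L_2:=\chi_2+\F_p\varepsilon$ are invariant under $G$. Define $f$ on $X:=L_1 \cup L_2$ by
$$f(\chi_1+c\,\varepsilon):=0 \quad \text{and} \quad f(\chi_2+c\,\varepsilon):=c.$$
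The restrictions of $f$ to $L_1$ and to $L_2$ are evaluations. A subset of $X$ that has at most three elements and meets both lines is linearly independent.
Hence $f$ is a $3$-evaluation. However, if $f$ were the evaluation at $n$, then $L_1$ would give $\varepsilon(n)=0$ and $L_2$ would give $\varepsilon(n)=1$.
We conclude by Lemma \ref{obstruction}.
\end{proof}

\begin{lemma}\label{conjlemma}
Let $G$ be a non-trivial totally $3$-closed $p$-group with cyclic center, and let $Z=\langle z \rangle$ be its central subgroup of order $p$.
Let $N$ be a non-trivial normal elementary abelian subgroup of $G$. Then every $u \in N \setminus Z$ is conjugate to $uz$ in $G$.
\end{lemma}

\begin{proof}
Note that every non-trivial normal subgroup of $G$ includes $Z$.
We first prove, by induction on $|N|$, that $G$ acts transitively on
$$\calA(N):=\{\chi \in N^\star : \chi(z)=1\}.$$
This is obvious if $N=Z$. Otherwise, choose a normal subgroup $N_1$ of $G$ of index $p$ in $N$, and a linear form $\varepsilon \in N^\star$ with kernel $N_1$.
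As $G$ is a $p$-group, it fixes $\varepsilon$. Let $Y$ be an orbit of $G$ in $\calA(N)$.
By induction, the restriction map sends $Y$ onto $\calA(N_1)$, that is $Y+\F_p\varepsilon=\calA(N)$.
If $Y$ contains two forms that differ by $c\,\varepsilon$ with $c \neq 0$, then the orbits $Y$ and $Y+c\,\varepsilon$ are equal, and so $Y=\calA(N)$.

Assume that $Y$ contains no such pair. Then $\varepsilon$ is not a linear combination of two elements $\chi,\chi'$ of $Y$, because evaluating
$\varepsilon=a\chi+a'\chi'$ at $z$ would give $\varepsilon=a(\chi-\chi')$.
Hence the map $f$ on $Y \cup \{\varepsilon\}$ that vanishes on $Y$ and takes the value $1$ at $\varepsilon$ is a $3$-evaluation.
On the other hand, $\bigcap_{\chi \in Y}\Ker \chi$ is normal in $G$ and does not contain $z$, so it is trivial. Thus $Y$ spans $N^\star$, and $f$ is not an evaluation.
This contradicts Lemma \ref{obstruction}, and the transitivity is proved.

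It follows that the forms that do not vanish at $z$ make up exactly $p-1$ orbits. Hence $G$ has $p-1$ more orbits on $N^\star$ than on $(N/Z)^\star$.
Now, a linear group has as many orbits on a finite vector space as on its dual: this follows from the orbit-counting lemma, since an automorphism and its transpose
have the same number of fixed points. Therefore $G$ has $p-1$ more orbits on $N$ than on $N/Z$.
The trivial orbit of $N/Z$ already lifts to $p$ orbits of $N$, so the inverse image of each other orbit of $N/Z$ is a single orbit. This is the claimed result.
\end{proof}

\subsection{Proof of Theorem \ref{classtheo}}

All the stated conditions are sufficient, by Theorems \ref{ranktheo} and \ref{Caminatheo}. Conversely, assume that $G$ is totally $3$-closed.
Point (a) follows from Lemma \ref{noncycliclemma}.

In the situation of point (c), suppose that $G$ has a subgroup $B \simeq C_2^3$. For all $b \in B$ and $g \in G$, the commutator $[b,g]$ is central and
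$[b,g]^2=[b^2,g]=1$. Hence $B$ and the central involutions of $G$ generate a normal elementary abelian subgroup of order at least $8$.
It includes a normal subgroup of $G$ of order $8$, against Lemma \ref{twolemma}.

For point (b), we can assume by point (a) that $G$ is non-trivial with cyclic center, and we prove that $G$ is weakly Camina.
Let $Z=\langle z\rangle$ be its central subgroup of order $p$, and let $g \neq 1$ satisfy $\langle g \rangle \cap Z=\{1\}$.

\vskip 3mm
\noindent \textbf{Case 1: $g$ does not centralize $G'$.} \\
As $G'$ is abelian, $a \mapsto [g,a]$ is an endomorphism of $G'$, and it depends only on the coset $gG'$.
Hence $[g,a]^h=[g^h,a^h]=[g,a^h]$ for all $h \in G$. The image of this endomorphism is thus a non-trivial normal subgroup of $G$, and so it contains $z$.
This yields $a \in G'$ such that $g^a=gz$.

\vskip 3mm
\noindent \textbf{Case 2: $g$ centralizes $G'$.} \\
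Then $A:=\langle g\rangle G'$ is a normal abelian subgroup of $G$, and we write it additively. Let $pq$ be the order of $g$, where $q$ is a power of $p$.
The element $qg$ lies outside $Z$, and it belongs to the normal elementary abelian subgroup $\{a \in A : pa=0\}$.
Lemma \ref{conjlemma} yields $h \in G$ such that $(qg)^h=qg+z$.

Consider the endomorphism $\theta : a \mapsto a^h-a$ of $A$. We have $q\,\theta(g)=z$ and $\theta(z)=0$, whence $q\,\theta^i(g)=0$ for all $i \geq 2$.
Moreover, $\theta^p=0$ because $G$ has class at most $p$.
For $1 \leq i \leq p-1$, the identity $i\binom{q}{i}=q\binom{q-1}{i-1}$ shows that $q$ divides $\binom{q}{i}$. Therefore
$$g^{h^q}=(\id+\theta)^q(g)=g+\sum_{i=1}^{p-1}\binom{q}{i}\,\theta^i(g)=g+z.$$

\vskip 3mm
In both cases $g$ is conjugate to its product with $z$, and Theorem \ref{classtheo} is proved.

\section{Split extensions of extraspecial groups}\label{splitsection}

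\subsection{The setting}

Let $p$ be odd, let $V \neq \{0\}$ be a finite vector space over $\F_p$ with a non-degenerate alternating form $b$, and let $K$ be a subgroup of $\Sp(V)$.
We equip $E:=V \times \F_p$ with the product
$$(v,s)(v',s'):=\Bigl(v+v',\,s+s'+\tfrac{1}{2}\,b(v,v')\Bigr).$$
This is an extraspecial group of exponent $p$, whose center $Z$ is generated by $z:=(0,1)$.
Denoting by $\overline{e}$ the first component of $e \in E$, we have $[e,e']=z^{b(\overline{e},\overline{e'})}$.
The group $K$ acts on $E$ through the first component, and we set
$$G:=E \rtimes K.$$
Note that $z$ is central in $G$.

Let $G$ act faithfully on a set $\Omega$, and fix a point $\alpha$ that is moved by $z$. Since $E_\alpha \cap Z=\{1\}$, the image $W$ of $E_\alpha$ in $V$ is totally isotropic.
Its inverse image $N=E_\alpha \times Z$ is an elementary abelian normal subgroup of $E$. For $v \in V$, set
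$$\alpha_v:=\alpha^{(v,0)}.$$
The stabilizer of $\alpha_v$ in $E$ is a complement of $Z$ in $N$. Hence it is the kernel of a unique $\chi_v \in N^\star$ such that $\chi_v(z)=1$,
and each $n \in N$ moves $\alpha_v$ as $z^{\chi_v(n)}$ does. From $en=ne[e,n]$, we get
\begin{equation}\label{chi}
\forall v \in V, \; \forall n \in N, \quad \chi_v(n)=\chi_0(n)+b(v,\overline{n}).
\end{equation}
In particular, every form on $N$ with value $1$ at $z$ is some $\chi_v$, and every form with value $0$ at $z$ is some $\chi_v-\chi_0$.

\begin{Def}
Set
$$B:=\bigl\{v \in V : \; v^\kappa-v \in W \;\text{for some}\; \kappa \in K \setminus \{1\}\bigr\}.$$
A pair $(v,v') \in V^2$ is called \textbf{generic} when $v-v' \notin B$.
\end{Def}

\subsection{Basic lemmas}

\begin{lemma}\label{genericlemma}
Let $(v,v')$ be a generic pair. If $g \in G$ fixes $\alpha_v$ and maps $\alpha_{v'}$ into its own $Z$-orbit, then $g \in E$.
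\end{lemma}

\begin{proof}
Write $\alpha_{v'}=\alpha_v^e$ with $e \in E$ and $\overline{e}=v'-v$. Then $e^g$ maps $\alpha_v$ to $\alpha_{v'}^g$, which equals $\alpha_v^{ez^c}$ for some $c$.
Hence $e^g(ez^c)^{-1}$ is an element of $E$ that fixes $\alpha_v$.
If $\kappa$ denotes the image of $g$ in $K$, this gives $\overline{e}^{\,\kappa}-\overline{e} \in W$. Therefore $\kappa=1$.
\end{proof}

\begin{lemma}\label{normallemma}
Assume that $3|B|<|V|$. For every $x \in G^{(3)}$, there exists $g \in G$ such that $xg^{-1}$ fixes all the points $\alpha_v$.
\end{lemma}

\begin{proof}
The assumption ensures that three translates of $B$ never cover $V$. In particular, for all $v,v'$ in $V$ there exists $v''$ such that $(v,v'')$ and $(v',v'')$ are generic.
Consequently, a map on $V$ that takes equal values at the two terms of each generic pair is constant.
We say that $g \in G$ \emph{matches} $x$ at $v$ when $\alpha_v^g=\alpha_v^x$. In each of the following steps, $x$ is multiplied on the right by an element of $G$.

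\begin{step}
We can assume that every element of $G$ that matches $x$ at both terms of a generic pair belongs to $E$.
\end{step}

Let $(v,v')$ be generic. By Lemma \ref{genericlemma}, the elements that match $x$ at $v$ and $v'$ all have the same image $\kappa(v,v')$ in $K$.
If $(v,v'')$ is also generic, then some element matches $x$ at $v$, $v'$ and $v''$, whence $\kappa(v,v')=\kappa(v,v'')$.
Thus $\kappa(v,v')$ depends only on $v$. As $\kappa(v,v')=\kappa(v',v)$, it is a constant $\kappa$. We replace $x$ with $x\kappa^{-1}$.

\begin{step}\label{stepN}
We can assume that every element of $G$ that matches $x$ at both terms of a generic pair belongs to $N$.
\end{step}

For each $v \in V$, some $e \in E$ matches $x$ at $v$, and the class of $\overline{e}$ modulo $W$ depends only on $v$.
The same $e$ can be used for both terms of a generic pair, so this class does not depend on $v$ either. We replace $x$ with $xe^{-1}$ for one such $e$.

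\begin{step}
Some element of $N$ matches $x$ at every $v \in V$.
\end{step}

By Step \ref{stepN}, there is a map $f : V \rightarrow \F_p$ such that $x$ moves $\alpha_v$ as $z^{f(v)}$ does. An element $n \in N$ matches $x$ at $v$ if and only if $\chi_v(n)=f(v)$.
Hence, on any three vectors among which two form a generic pair, $f$ agrees with one of the maps $v \mapsto \chi_v(n)$. These maps are affine by \eqref{chi}, and so
\begin{equation}\label{Jensen}
f(v+d)+f(v-d)=2f(v)
\end{equation}
for all $v \in V$ and all $d \in V \setminus B$.

Now let $d \in V$ be arbitrary. Choose $w \in V$ such that none of $w$, $w-d$ and $w-2d$ belongs to $B$. Applying \eqref{Jensen} with the increment $w-d$, we get
\begin{align*}
2f(v+d) & =f(v+w)+f\bigl(v-(w-2d)\bigr), \\
2f(v-d) & =f(v-w)+f\bigl(v+(w-2d)\bigr).
\end{align*}
By \eqref{Jensen} with the increments $w$ and $w-2d$, the right-hand sides add up to $4f(v)$. Therefore \eqref{Jensen} holds for all $v$ and $d$.
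Since $p$ is odd, $f$ is affine.

Finally, let $d \in W^\bot$, so that $\chi_d=\chi_0$. Using the three vectors $0$, $w$ and $d$, with $w \notin B$, we find $f(d)=f(0)$.
Thus the linear part of $f$ vanishes on $W^\bot$, and hence it equals $b(\cdot,w_0)$ for some $w_0 \in W$.
Choose $n \in N$ such that $\overline{n}=w_0$ and $\chi_0(n)=f(0)$. By \eqref{chi}, we have $\chi_v(n)=f(v)$ for all $v \in V$, and so $xn^{-1}$ fixes every $\alpha_v$.
\end{proof}

The last lemma describes what must happen if a permutation of the $3$-closure fixes the points $\alpha_v$ without being the identity.

\begin{lemma}\label{lastlemma}
Assume that $B \neq V$. Let $x \in G^{(3)}$ fix all the points $\alpha_v$, and let $\beta \in \Omega$ be moved by $x$.
\begin{enumerate}[(a)]
\item There exists $n \in N \setminus N_\beta$ such that $\beta^x=\beta^n$.
\item Let $\chi \in N^\star$ vanish on $N_\beta$ but not at $n$, and let $v,v'$ in $V$ be such that $\chi \in \Vect(\chi_v,\chi_{v'})$.
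If $g \in G$ agrees with $x$ on $\alpha_v$, $\alpha_{v'}$ and $\beta$, then the order of the image of $g$ in $K$ is a multiple of $p$.
\end{enumerate}
\end{lemma}

Note that a triple $(\chi,v,v')$ as in point (b) always exists, by the remark that follows \eqref{chi}.

\begin{proof}
Take $w \notin B$, and $n \in G$ that agrees with $x$ on $\alpha_0$, $\alpha_w$ and $\beta$.
By Lemma \ref{genericlemma} we have $n \in E_\alpha \subset N$. This proves point (a).

In point (b), the element $g$ normalizes $\Ker \chi_v$ and $\Ker \chi_{v'}$, which are the stabilizers in $E$ of two of its fixed points, and it commutes with $z$.
Hence $g$ normalizes $N$ and fixes the forms $\chi_v$, $\chi_{v'}$ and $\chi$.
Let $r$ be the order of the image of $g$ in $K$. Then $g^r$ belongs to $\Ker \chi_v \cap \Ker \chi_{v'}$, and so $\chi(g^r)=0$.
The element
$$(gn^{-1})^r=g^r\,\prod_{i=0}^{r-1}(n^{-1})^{g^i}$$
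belongs to $N$, and it fixes $\beta$ because $gn^{-1}$ does. Applying $\chi$ to it, we obtain $r\,\chi(n)=0$. Hence $p$ divides $r$.
\end{proof}

\subsection{Proof of Theorem \ref{splittheo}}

Let $K$ be an arbitrary group. Set $R:=\F_pK$, and equip $V_0:=R \oplus R^\star$ with the non-degenerate alternating form
$((r,f),(r',f')) \mapsto f'(r)-f(r')$. This form is preserved by the faithful action of $K$ given by $r^\kappa:=r\kappa$ and $f^\kappa(r):=f(r\kappa^{-1})$.
Choose $m$ such that $p^m \geq 3|K|$, let $V$ be the orthogonal sum of $m$ copies of $V_0$, and form $G=E \rtimes K$ as above.

Let $\kappa \in K \setminus \{1\}$, and let $f \in R^\star$ be the coefficient of $1$. Then
$$(f^\kappa-f)(\kappa-1)=f(2-\kappa-\kappa^{-1})=2 \neq 0.$$
Hence the image of $v \mapsto v^\kappa-v$ on $V_0$ includes a non-degenerate plane, and its image on $V$ includes a non-degenerate subspace of dimension $2m$.
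A totally isotropic subspace $W$ meets the latter in dimension at most $m$. Therefore $\{v \in V : v^\kappa-v \in W\}$ has codimension at least $m$ in $V$.
It follows that, whatever the faithful action of $G$ and the point $\alpha$,
$$3|B| \leq 3\,(|K|-1)\,p^{-m}\,|V|<|V|.$$

Let $x \in G^{(3)}$. We prove that $x \in G$ if $p$ does not divide $|K|$ or if $x \in G^{(4)}$.
By Lemma \ref{normallemma}, we can assume that $x$ fixes every $\alpha_v$. Suppose that $x$ moves a point $\beta$, and choose $n,\chi,v,v'$ as in Lemma \ref{lastlemma}.
If $p$ does not divide $|K|$, point (b) of that lemma gives a contradiction at once.
If $x \in G^{(4)}$, choose $v''$ such that $(v,v'')$ is generic, and $g \in G$ that agrees with $x$ on $\alpha_v$, $\alpha_{v'}$, $\alpha_{v''}$ and $\beta$.
Then $g \in E$ by Lemma \ref{genericlemma}, which again contradicts point (b). Hence $x=1$.

Finally, assume that $p$ does not divide $|K|$. Then $E$ is a normal Sylow $p$-subgroup of $G$. A normal subgroup of order prime to $p$ centralizes $E$,
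and so it is trivial because $K$ acts faithfully on $V$. Thus $F(G)=E$, and Theorem \ref{splittheo} is proved.

\subsection{Proof of Proposition \ref{exampleprop}}

Let $p \geq 5$ and $\dim V=4$. Let $\kappa \in \Sp(V)$ be unipotent with a single Jordan block, and set $K:=\langle \kappa \rangle$.
Then $K$ has order $p$, and $G=E \rtimes K$ has order $p^6$.
The $K$-invariant subspaces of $V$ are the spaces $V_i:=\Ker(\kappa-\id)^i$ for $0 \leq i \leq 4$, and hence $V_i^\bot=V_{4-i}$.
The inverse image of $V_2$ in $E$ is isomorphic to $C_p^3$, so $\rk G \geq 3$.
If $e \in E$ satisfies $[\kappa,e] \in Z$, then $\kappa$ fixes $\overline{e}$ and so $[\kappa,e]=1$. Hence $\kappa$ is conjugate to no other element of $\kappa Z$,
and $G$ is not weakly Camina.

Let $G$ act faithfully on $\Omega$, and keep the notation $\alpha$, $W$, $N$, $B$. We prove that $G$ is $3$-closed.

\vskip 3mm
\noindent \textbf{Case 1: $W \neq V_2$ and $G_\alpha \subset E$.} \\
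Here $\dim (W \cap W^\kappa) \leq 1$, and for $e \in E$ the group $G_\alpha \cap G_\alpha^{\kappa e}$ maps injectively into $W \cap W^\kappa$.
If that space is spanned by a vector $w \neq 0$, then each of $G_\alpha$ and $G_\alpha^{\kappa e}$ has exactly one element above $w$, and we can choose $e$ so that these two elements differ.
In any case, two points have trivial common stabilizer, and Lemma \ref{baselemma} applies.

\vskip 3mm
\noindent \textbf{Case 2: $W \neq V_2$ and $G_\alpha \not\subset E$.} \\
Then $W$ is $K$-invariant, so $W \subset V_1$ and $B \subset V_2$. Take $v \notin V_3=V_1^\bot$.
By Lemma \ref{genericlemma}, the common stabilizer of $\alpha_0$ and $\alpha_v$ is $\Ker \chi_0 \cap \Ker \chi_v$, which is trivial by \eqref{chi}.
Lemma \ref{baselemma} applies again.

\vskip 3mm
\noindent \textbf{Case 3: $W=V_2$.} \\
Then $B=V_3$, and $3|B|<|V|$. By Lemma \ref{normallemma}, it suffices to rule out the existence of $x \in G^{(3)}$ that fixes every $\alpha_v$ and moves a point $\beta$.
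Given such $x$ and $\beta$, take $n$ as in Lemma \ref{lastlemma}, and let $\chi \in N^\star$ vanish on $N_\beta$ but not at $n$.
If $\chi(z) \neq 0$, then $\chi$ is a multiple of some $\chi_v$, and choosing $v'$ with $(v,v')$ generic sets Lemma \ref{genericlemma} against Lemma \ref{lastlemma}.
Hence $\chi(z)=0$. As the forms $\chi$ of this kind span the annihilator of $N_\beta$, we learn that $z \in N_\beta$.

Fix one of these forms and write it $\chi=\chi_d-\chi_0$. By \eqref{chi}, we have $\chi=\chi_{v+d}-\chi_v$ for all $v \in V$.
Choose $g_v \in G$ that agrees with $x$ on $\alpha_v$, $\alpha_{v+d}$ and $\beta$. By Lemma \ref{lastlemma}, its image in $K$ is one of the $p-1$ non-trivial elements.
Letting $v$ range over the $p$ multiples of a vector outside $V_3$, we find a generic pair $(v,v')$ such that $e:=g_vg_{v'}^{-1}$ belongs to $E$. Then $e \in E_\beta$.
Moreover $e \notin N$, for otherwise $g_v=eg_{v'}$ would map $\alpha_{v'}$ into its own $Z$-orbit, and Lemma \ref{genericlemma} would give $g_v \in E$.

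Thus the image of $E_\beta$ in $V$ is not included in $V_2$. It is $K$-invariant, because $g_vn^{-1}$ belongs to $G_\beta \setminus E$. Hence it includes $V_2$.
Since $z \in E_\beta$, we deduce that $N \subset E_\beta$, although $n$ moves $\beta$. This contradiction completes the proof.

\end{document}
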